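\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Powers of a sum of ideals as intersections]{Powers of a Sum of Ideals as Intersections: Associated Primes and Primary Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ and $J$ be polynomial ideals in disjoint sets of variables over a field. Swanson and Walker described the primes associated to powers of $I+J$ and, when the field is algebraically closed, gave primary decompositions of these powers. We derive both theorems, and their corollary on persistence, from the identity $(I+J)^n=\bigcap_{i+j=n+1}(I^i+J^j)$. The proof needs only linear algebra and textbook commutative algebra. In particular, it does not use the formula for the associated primes of a tensor product of modules on which the earlier proofs depend.
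\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $A$ and $B$ be Noetherian $K$-algebras such that $C=A\otimes_K B$ is Noetherian. The case to keep in mind is that of Swanson and Walker \cite{SW}, where $A=K[x_1,\ldots,x_a]$ and $B=K[y_1,\ldots,y_b]$; the extra generality costs nothing. Let $I\subsetneq A$ and $J\subsetneq B$ be ideals. An ideal of $A$ or $B$ keeps its name when it is extended to $C$. The zeroth power of an ideal is the unit ideal, and in the condition ``$i+j=n+1$'' the indices are always positive integers.

For an ideal $L$ of a Noetherian ring $R$, put $\cA(L)=\bigcup_{n\ge1}\Ass(R/L^n)$. This set is finite by Brodmann's theorem \cite{Br}. Our aim is a short, self-contained proof of the two theorems of \cite{SW}. The first locates the associated primes of the powers of $I+J$.

\begin{theorem}[Cf. {\cite[Theorem 1.4]{SW}}]\label{thm:ass}
For every $n\ge1$,
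\begin{equation}\label{eq:upper}
\Ass\bigl(C/(I+J)^n\bigr)\subseteq
\bigcup_{i+j=n+1}\ \bigcup_{\substack{P\in\Ass(A/I^i)\\ Q\in\Ass(B/J^j)}}\Min\bigl(C/(P+Q)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:all}
\cA(I+J)=\bigcup_{P\in\cA(I),\ Q\in\cA(J)}\Min\bigl(C/(P+Q)\bigr).
\end{equation}
\end{theorem}

In \cite{SW} the first union runs over all $i,j\le n$, so \eqref{eq:upper} implies the inclusion stated there. (That paper writes $\Ass(C/I^i)$, which for polynomial rings consists of the extensions of the primes in $\Ass(A/I^i)$.) The second theorem needs some notation.

\begin{definition}\label{def:filt}
A \textbf{filtration} of a ring $R$ is a chain of ideals $R=L_0\supseteq L_1\supseteq\cdots$. Write $\cA(I)=\{P_1,\ldots,P_r\}$ and $\cA(J)=\{Q_1,\ldots,Q_s\}$. \textbf{Filtered primary decompositions} of the powers of $I$ and $J$ are expressions
\[
I^m=p_{m1}\cap\cdots\cap p_{mr},\qquad J^m=q_{m1}\cap\cdots\cap q_{ms}\qquad(m\ge0),
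\]
where each $\{p_{mk}\}_{m\ge0}$ is a filtration of $A$ whose proper members are $P_k$-primary, and each $\{q_{m\ell}\}_{m\ge0}$ is a filtration of $B$ whose proper members are $Q_\ell$-primary.
\end{definition}

These always exist \cite[Lemma 2.1]{SW}: take any primary decompositions, use the unit ideal for absent components, and replace $p_{mk}$ by $p_{0k}\cap\cdots\cap p_{mk}$, and likewise for $q_{m\ell}$.

\begin{theorem}[Cf. {\cite[Theorem 1.5]{SW}}]\label{thm:dec}
Given filtered primary decompositions, for every $n\ge1$ we have
\[
(I+J)^n=\bigcap_{k=1}^r\bigcap_{\ell=1}^s L_{k\ell},
\qquad\text{where}\quad L_{k\ell}=\sum_{i=0}^n p_{ik}\,q_{n-i,\ell}.
\]
If $K$ is algebraically closed, then $P_k+Q_\ell$ is prime and $L_{k\ell}$ is either $C$ or $(P_k+Q_\ell)$-primary. In that case $\cA(I+J)$ consists of the primes $P_k+Q_\ell$, and $\#\cA(I+J)=\#\cA(I)\cdot\#\cA(J)$.
\end{theorem}

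The same method gives the persistence result \cite[Corollary 1.7]{SW}, in the stronger form due to Nguyen and Tran \cite{NT}.

\begin{corollary}\label{cor:pers}
Suppose that $J^{m+1}:J=J^m$ for all $m\ge1$, as happens when $J$ is a non-zero normal ideal of a domain. Then $\Ass(C/(I+J)^n)\subseteq\Ass(C/(I+J)^{n+1})$ for all $n\ge1$.
\end{corollary}

The idea is to trade the binomial expansion of $(I+J)^n$, which is a sum of products, for an intersection of sums:
\begin{equation}\label{eq:key}
(I+J)^n=\bigcap_{i+j=n+1}(I^i+J^j).
\end{equation}
Primary decompositions of $I^i$ and $J^j$ can be substituted directly into the right side. The one thing left to check is that a sum of two primary ideals, one from $A$ and one from $B$, has no embedded primes.

\begin{remark}[Earlier proofs]
The shortest earlier route to Theorem~\ref{thm:ass} that we know is through Nguyen and Tran \cite[Theorem 4.1]{NT}, whose upper bound is sharper than \eqref{eq:upper}: it has $\Ass(J^{j-1}/J^j)$ in place of $\Ass(B/J^j)$. Both \cite{SW} and \cite{NT} filter by exact sequences and then apply two results of H\`a, Nguyen, Trung and Trung. One is a direct sum decomposition of the successive quotients of a binomial sum of filtrations \cite[Proposition 3.3]{HNTT}. The other is a formula for $\Ass(M\otimes_KN)$ \cite[Theorem 2.5]{HNTT}, whose proof uses Grothendieck's depth formula for flat local homomorphisms and a theorem of O'Carroll and Qureshi on tensor products of fields. For Theorem~\ref{thm:dec}, Swanson and Walker also need a rule for intersecting binomial sums, which they prove by a double induction \cite[Lemma 2.3]{SW}; another inductive proof is in \cite[Lemma 3.5]{HJKN}. None of these results is used here.
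\end{remark}

\begin{remark}[Sources of the ideas]
The model for \eqref{eq:key} is the formula $(x,y)^n=\bigcap_{i+j=n+1}(x^i,y^j)$, a case of the parametric decomposition of Heinzer, Ratliff and Shah \cite[Theorem 2.4]{HRS}. We do not know an earlier use of \eqref{eq:key} for the present problem. Its proof by adapted bases is in the spirit of \cite[Lemma 3.1]{HNTT}. Lemma~\ref{lem:tensor} is well known; compare \cite[Lemma 2.7]{SW} and \cite[Lemma 3.3]{HJKN}. The statement of Lemma~\ref{lem:unmixed} is a special case of \cite[Theorem 2.5]{HNTT}. We prove it directly, by the classical passage to purely transcendental subfields, as used for instance by Sharp \cite{Sh}. The element $fg$ in the proof of \eqref{eq:all} comes from \cite[Lemma 3.2]{SW}.
\end{remark}

\section{Three Preparatory Lemmas}

Tensor products are over $K$. For ideals $\fa\subseteq A$ and $\fb\subseteq B$ we have $\fa\fb=\fa\otimes\fb$ and $\fa+\fb=\fa\otimes B+A\otimes\fb$ inside $C$, and $C/(\fa+\fb)=A/\fa\otimes B/\fb$.

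\begin{lemma}\label{lem:tensor}
Let $\fa,\fa_k\subseteq A$ and $\fb,\fb_\ell\subseteq B$ be finitely many ideals, and let $f\in A$ and $g\in B$. Then
\[
\textup{(a)}\ \ \bigcap_{k,\ell}(\fa_k+\fb_\ell)=\Bigl(\bigcap_k\fa_k\Bigr)+\Bigl(\bigcap_\ell\fb_\ell\Bigr),
\qquad
\textup{(b)}\ \ (\fa+\fb):fg=(\fa:f)+(\fb:g).
\]
\end{lemma}

\begin{proof}
Over a field, a tensor product of injections is injective. So for $K$-linear maps $\varphi$ on $A$ and $\psi$ on $B$, the kernel of $\varphi\otimes\psi$ is $\ker\varphi\otimes B+A\otimes\ker\psi$. For (a), take the natural maps $A\to\bigoplus_kA/\fa_k$ and $B\to\bigoplus_\ell B/\fb_\ell$. For (b), take the maps $A\to A/\fa$ and $B\to B/\fb$ given by multiplication by $f$ and by $g$.
\end{proof}

\begin{lemma}\label{lem:key}
For filtrations $\{I_i\}$ of $A$ and $\{J_j\}$ of $B$, and for every $n\ge1$,
\[
\sum_{i=0}^n I_iJ_{n-i}=\bigcap_{i+j=n+1}(I_i+J_j).
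\]
In particular, \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
Choose $K$-subspaces such that $I_i=A_i\oplus\cdots\oplus A_n$ and $J_i=B_i\oplus\cdots\oplus B_n$ for $0\le i\le n$. Then $C$ is the direct sum of the blocks $A_\alpha\otimes B_\beta$ with $0\le\alpha,\beta\le n$. The left side is the sum of the blocks with $\alpha+\beta\ge n$. The ideal $I_i+J_j$ is the sum of all blocks except those with $\alpha<i$ and $\beta<j$. These two inequalities hold for some $i+j=n+1$ exactly when $\alpha+\beta<n$. So the right side, too, is the sum of the blocks with $\alpha+\beta\ge n$.
\end{proof}

\begin{lemma}\label{lem:unmixed}
If $p\subseteq A$ is $P$-primary and $q\subseteq B$ is $Q$-primary, then
\[
\Ass\bigl(C/(p+q)\bigr)=\Min\bigl(C/(P+Q)\bigr).
\]
\end{lemma}

\begin{proof}
The ideals $p+q$ and $P+Q$ have the same radical, so it suffices to show that $p+q$ has no embedded primes. Passing to $A/p$ and $B/q$, we may assume that $p=0$ and $q=0$. Then all zerodivisors of $A$ and of $B$ are nilpotent.

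Let $u$ be a maximal subset of $A$ that is algebraically independent over $K$. Non-zero elements of the domain $K[u]$ are not nilpotent, so they are non-zerodivisors on $A$. Inverting them embeds $A$ in an algebra $A'$ over the field $K(u)$. By the maximality of $u$, every element of $A$ is algebraic over $K(u)$. Choose $v$ and $B'$ in the same way for $B$.

Let $T$ be the set of non-zero elements of the polynomial ring $K[u,v]=K[u]\otimes K[v]$. The ring $C$ embeds in $A'\otimes B'$, which is a free module over $K(u)\otimes K(v)$, a localization of the domain $K[u,v]$. Hence $T$ consists of non-zerodivisors on $C$, and every associated prime of $C$ is disjoint from $T$. But $T^{-1}C$ is generated over the field $K(u,v)$ by the elements of $A$ and $B$, which are algebraic over it. So $T^{-1}C$ has dimension zero, and every prime of $C$ disjoint from $T$ is minimal.
\end{proof}

\section{Proofs of the Main Results}

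\begin{proof}[Proof of Theorem~\ref{thm:ass}]
By \eqref{eq:key} and Lemma~\ref{lem:tensor}(a),
\begin{equation}\label{eq:pq}
(I+J)^n=\bigcap_{i+j=n+1}\ \bigcap_{p,q}\,(p+q),
\end{equation}
where $p$ and $q$ run through the components of minimal primary decompositions of $I^i$ and $J^j$. Thus $C/(I+J)^n$ embeds in the direct sum of the modules $C/(p+q)$. Lemma~\ref{lem:unmixed} now gives \eqref{eq:upper}, and with it the inclusion $\subseteq$ in \eqref{eq:all}.

Conversely, let $P\in\cA(I)$ and $Q\in\cA(J)$. Take the least $i$ with $P\in\Ass(A/I^i)$. Since
\[
\Ass(A/I^i)\subseteq\Ass(I^{i-1}/I^i)\cup\Ass(A/I^{i-1}),
\]
we have $P=I^i:f$ for some $f\in I^{i-1}$. Likewise $Q=J^j:g$ for some $j\ge1$ and $g\in J^{j-1}$. With $n=i+j-1$,
\[
(P+Q)fg\subseteq I^iJ^{j-1}+I^{i-1}J^j\subseteq(I+J)^n\subseteq I^i+J^j.
\]
As $(I^i+J^j):fg=P+Q$ by Lemma~\ref{lem:tensor}(b), it follows that $(I+J)^n:fg=P+Q$. So $C/(P+Q)$ embeds in $C/(I+J)^n$, and its minimal primes are associated to $(I+J)^n$.
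\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Lemma~\ref{lem:key} gives $L_{k\ell}=\bigcap_{i+j=n+1}(p_{ik}+q_{j\ell})$. Therefore, by Lemma~\ref{lem:tensor}(a) and \eqref{eq:key},
\[
\bigcap_{k,\ell}L_{k\ell}
=\bigcap_{i+j=n+1}\ \bigcap_{k,\ell}\,(p_{ik}+q_{j\ell})
=\bigcap_{i+j=n+1}(I^i+J^j)=(I+J)^n.
\]
Now let $K$ be algebraically closed. A tensor product of two domains over such a field is a domain \cite[Chapter III, \S15]{ZS}, so $P_k+Q_\ell$ is prime. By Lemma~\ref{lem:unmixed}, each $p_{ik}+q_{j\ell}$ is $C$ or is $(P_k+Q_\ell)$-primary, and the same then holds for their intersection $L_{k\ell}$. By \eqref{eq:all}, the set $\cA(I+J)$ consists of the primes $P_k+Q_\ell$. These are distinct, because $A/P_k$ and $B/Q_\ell$ embed in their tensor product, so that $P_k+Q_\ell$ contracts to $P_k$ in $A$ and to $Q_\ell$ in $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pers}]
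Let $g_1,\ldots,g_t$ generate $J$. The two parts of Lemma~\ref{lem:tensor} give $(I^i+J^j):J=I^i+(J^j:J)=I^i+J^{j-1}$, which is $C$ when $j=1$. Using \eqref{eq:key} twice, we get
\[
(I+J)^{n+1}:J=\bigcap_{i=1}^{n}(I^i+J^{n+1-i})=(I+J)^n.
\]
Thus $c\mapsto(cg_1,\ldots,cg_t)$ embeds $C/(I+J)^n$ in $(C/(I+J)^{n+1})^t$, which proves the inclusion. Finally, if $J$ is a non-zero ideal of a domain, the determinantal trick \cite[Corollary 1.1.8]{HS} shows that every element of $J^{m+1}:J$ is integral over $J^m$. So the hypothesis holds when $J$ is also normal.
\end{proof}

\begin{remark}
Over an algebraically closed field, \eqref{eq:pq} is itself a primary decomposition of $(I+J)^n$, possibly redundant. It requires no compatibility between the decompositions chosen for different powers.
\end{remark}

\section{Two Concluding Examples}

The first example shows the effect of the condition $i+j=n+1$ in \eqref{eq:upper}. The second shows why Theorem~\ref{thm:ass} must be stated with minimal primes.

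\begin{example}[Cf. {\cite[Example 4.2]{SW}}]
Let $I=(x_1^4,x_1^3x_2,x_1^2x_2^2x_3,x_1x_2^3,x_2^4)\subseteq K[x_1,x_2,x_3]$. Its associated primes are $P_1=(x_1,x_2)$ and $P_2=(x_1,x_2,x_3)$, while $I^m=P_1^{4m}$ is $P_1$-primary for $m\ge2$. Let $J$, $Q_1$, $Q_2$ be the corresponding ideals of $K[y_1,y_2,y_3]$. By \eqref{eq:all}, the prime $P_2+Q_2$ lies in $\cA(I+J)$. If $n\ge2$, then $i+j=n+1$ forces $i\ge2$ or $j\ge2$. So \eqref{eq:upper} shows, with no computation in $C$, that $P_2+Q_2$ is associated only to the first power of $I+J$.
\end{example}

\begin{example}[Cf. {\cite[Section 2]{HNTT}}]
Let $K=\mathbb{R}$, $I=(x^2+1)\subseteq K[x]$ and $J=(y^2+1)\subseteq K[y]$. All positive powers of the primes $I$ and $J$ are primary, but
\[
I+J=(x^2+1,\,x-y)\cap(x^2+1,\,x+y).
\]
By \eqref{eq:upper}, these two minimal primes are the only associated primes of $(I+J)^n$ for every $n\ge1$. Hence $\#\cA(I+J)=2$ although $\#\cA(I)=\#\cA(J)=1$, and the count in Theorem~\ref{thm:dec} can fail when $K$ is not algebraically closed.
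\end{example}

\begin{thebibliography}{99}

\bibitem{Br} M. Brodmann, \emph{Asymptotic stability of $\Ass(M/I^nM)$}, Proc. Amer. Math. Soc. \textbf{74} (1979), 16--18.

\bibitem{HJKN} H. T. H\`a, A. V. Jayanthan, A. Kumar and H. D. Nguyen, \emph{Binomial expansion for saturated and symbolic powers of sums of ideals}, arXiv:2112.09338.

\bibitem{HNTT} H. T. H\`a, H. D. Nguyen, N. V. Trung and T. N. Trung, \emph{Symbolic powers of sums of ideals}, arXiv:1702.01766.

\bibitem{HRS} W. Heinzer, L. J. Ratliff, Jr. and K. Shah, \emph{Parametric decomposition of monomial ideals (I)}, Houston J. Math. \textbf{21} (1995), 29--52.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{NT} H. D. Nguyen and Q. H. Tran, \emph{Powers of sums and their associated primes}, arXiv:2101.06583.

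\bibitem{Sh} R. Y. Sharp, \emph{The dimension of the tensor product of two field extensions}, Bull. London Math. Soc. \textbf{9} (1977), 42--48.

\bibitem{SW} I. Swanson and R. M. Walker, \emph{Tensor-multinomial sums of ideals: primary decompositions and persistence of associated primes}, arXiv:1806.03545.

\bibitem{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra}, Vol. I, Van Nostrand, Princeton, 1958.

\end{thebibliography}

\end{document}
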